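# Relative-perfect discrete gradients in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landi and Scaramuccia proved that every generic multi-parameter vertex function on a simplicial complex of dimension at most 2 has a relative-perfect discrete gradient. Fugacci, Landi and Varlı proved the same for one parameter on 3-manifolds. We show that every compact PL 4-manifold has arbitrarily fine triangulations on which the conclusion holds for all generic functions, all numbers of parameters and all fields. It also holds on the standard triangulation of the four-dimensional grid and on every staircase space-time mesh over a 3-manifold. We classify the polyhedra on which it holds for every triangulation, and none has dimension 4.

## 1. Introduction

Let $K$ be a finite simplicial complex and $\mathbb F$ a field. A function $f$ from the vertices of $K$ to $\mathbb Z^n$ is *generic* if each component is injective. Extend $f$ to simplices by componentwise maxima, and put $K^u=\{\rho: f(\rho)\preceq u\}$.

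A discrete gradient (acyclic matching) is *consistent* with $f$ if paired simplices have equal values. Let $m_q(u)$ be the number of its critical $q$-simplices with value $u$. Then
$$m_q(u)\ \ge\ \dim H_q\Big(K^u,\ \bigcup_i K^{u-e_i};\ \mathbb F\Big).$$
The gradient is *relative-perfect* if equality holds for all $q$ and $u$ [LS].

Call $K$ **$\mathbb F$-universal** if, for every $n$, every generic $f$ has a relative-perfect gradient over $\mathbb F$.

### Previous results

- Landi and Scaramuccia [LS] proved that every complex of dimension at most 2 is $\mathbb F_2$-universal. They observed that the cone over the dunce hat is not, and raised the question of positive results in higher dimensions.
- Fugacci, Landi and Varlı [FLV] constructed relative-perfect gradients for $n=1$ on combinatorial manifolds of dimension at most 3.
- Robins, Wood and Sheppard [RWS] had treated $n=1$ on three-dimensional cubical grids.
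- Guidolin and Landi [GL] extended the Betti table inequalities of [LS] to all $n$. Those inequalities do not address existence.

In all these existence theorems the relevant links are graphs or subcomplexes of $S^2$. Such complexes always have perfect gradients (see [LLT] and [AB, Lemma 2.3]). In dimension 4 the links are subcomplexes of $S^3$, which include dunce hats and knot exteriors. I know of no earlier existence theorem in that dimension.

### New results

**Theorem A.** *Let $M$ be a compact PL 4-manifold, with or without boundary, with any metric inducing its topology. For every $\varepsilon>0$, $M$ has a PL triangulation of mesh less than $\varepsilon$ that is universal over every field. For each generic $f$, a single gradient is relative-perfect over all fields.*

The triangulation is chosen before $n$ and $f$.

Call a complex *$d$-thin* if it has dimension at most $d$ and every $(d-1)$-simplex lies in at most two $d$-simplices. A *local order* is an orientation of the edges that linearly orders each simplex. Any ordering of the vertices gives one. Staircase products are recalled in §3.

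**Theorem B.** *Let $L$ be a locally ordered 3-thin complex. Then $L$ and the staircase products $L\times[0,m]$ are $\mathbb F_2$-universal. If $L$ is a combinatorial 3-manifold, they are universal over every field. In particular, this holds for the Freudenthal triangulation of any box in $\mathbb Z^4$.*

The statement about $L$ itself is an easy extension of [FLV]. The substance of Theorem B is the four-dimensional statement.

A *core* is a nonempty pure 2-complex in which every edge lies in at least two triangles.

**Theorem C.**

1. *Every subdivision of $K$ is $\mathbb F$-universal if and only if $\dim K\le3$ and every core $Z$ contained in a vertex link of $K$ has $H_2(Z;\mathbb F)\neq0$.*
2. *The Freudenthal triangulation of $[0,2]^d$ is not $\mathbb F$-universal if $d\ge5$ and $\operatorname{char}\mathbb F\ne2$. For $d\ge7$ it is universal over no field.*

Thus every 4-manifold also has non-universal triangulations, and the choice of triangulation in Theorem A is necessary. Also, 4 is exactly the largest dimension in which Freudenthal grids are universal over all fields.

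The proof reduces the problem to a property of one boundary matrix (§2). We verify that property for the vertex links of prisms (§3) and of bistellar moves (§4). We then build every 4-manifold using only such links and stacked spheres (§§5–6). Besides standard PL topology [RS], we use one theorem of Adiprasito and Pak, stated in §5.

## 2. Reduction to one matrix

Write $X[P]$ for the subcomplex of $X$ induced on a vertex set $P$. A complex is *$\mathbb F$-perfect* if it has a gradient with exactly $\dim H_q(X;\mathbb F)$ critical $q$-simplices for every $q$. The empty complex is perfect.

Let $u$ be the value of some simplex. Let $\sigma_u$ be the simplex formed by the vertices $v$ with $f_i(v)=u_i$ for some $i$. The *lower link* at $u$ is
$$\Lambda_u=\operatorname{lk}(\sigma_u)\big[\{w: f(w)\preceq u\}\big].$$
The following localization underlies [RWS, LS, FLV].

**Lemma 1.** *A relative-perfect gradient for $f$ exists if and only if every $\Lambda_u$ is $\mathbb F$-perfect. Every induced subcomplex of a vertex link is a lower link of some generic $f$.*

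*Proof.* The simplices of value $u$ are the sets $\sigma_u\cup\rho$ with $\rho\in\Lambda_u\cup\{\emptyset\}$. So the relative chain complex at $u$ is a shift of the augmented chain complex of $\Lambda_u$.

Values weakly decrease along the paths of a consistent matching, so a closed path stays in one level set. Hence a consistent gradient is an independent choice of an acyclic matching on each $\Lambda_u\cup\{\emptyset\}$. It is relative-perfect exactly when each of these matchings realizes the reduced Betti numbers. For $\Lambda_u\neq\emptyset$, one passes between such matchings and perfect gradients by removing or adding a pair ($\emptyset$, vertex).

For the last claim, order the chosen vertices before the given vertex and all other vertices after it. ∎

Until §7, coefficients are in $\mathbb F_2$. Call a matrix $\Phi$ of rank $r$ **peelable** if there are positions $(i_1,j_1),\dots,(i_r,j_r)$ with
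$$\Phi(i_k,j_k)=1,\qquad \Phi(i_k,j_l)=0\quad(l>k).$$
This notion is invariant under transposition, by reversing the list. It expresses the familiar correspondence between acyclic matchings and triangular submatrices.

**Lemma 2.** *The following statements and their transposes hold.*

*(a) If every column of $\Phi$ has at most two ones, then $\Phi$ is peelable.*

*(b) If one column has four ones and every other column has exactly two, then $\Phi$ is peelable.*

*(c) $\Phi$ is peelable if one of the following reductions turns it into a peelable matrix.*

- *(R1) Delete a column that is a sum of other columns.*
- *(R2) Delete a column with a single one, together with the row of that one.*
- *(R3) Suppose column $j$ has ones exactly in rows $i,i'$, and no other column has ones in both. Delete column $j$ and replace the two rows by their sum.*

*Proof.* (a) View rows as nodes and nonzero columns as edges. A column with a single one joins its row to an extra node $\infty$. Take a rooted spanning forest in which $\infty$ is a root. Pair each non-root node with the edge to its parent, listing children before parents. Every column is a sum of forest columns, so the list has length $\operatorname{rank}\Phi$.

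(b) Form the graph of the other columns. If every component contains an even number of the four marked nodes, the exceptional column is dependent and (a) suffices. Otherwise some component contains exactly one marked node. Make that node its root. List the forest pairs of that component, then the root with the exceptional column, then the remaining forest pairs.

(c) R1 preserves the rank, while R2 and R3 lower it by one. For R2, append the deleted position to the list. For R3, append $(i,j)$ if the merged row is not used. If it is paired with a column $k$, we may assume $\Phi(i,k)=1$. Then row $i'$ vanishes in column $k$, and both rows vanish in all later listed columns. Replace that pair by $(i',j),(i,k)$. ∎

Call a complex $X$ *peelable* if its edge–triangle incidence matrix $\partial_2(X)$ is peelable. Graphs are peelable. So are collapsible complexes, by listing the edge–triangle pairs of a collapse.

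**Lemma 3.**

*(a) A peelable 3-thin complex is $\mathbb F_2$-perfect.*

*(b) Let $\Gamma\subseteq X$ be a subcomplex. If $\partial_2(\Gamma)$ and $\partial_2(X,\Gamma)$ are peelable, and $H_2(X,\Gamma)\to H_1(\Gamma)$ is zero, then $X$ is peelable.*

*In particular, $X$ is peelable in each of the following cases.*

*(c) There is a collapsible or empty $\Gamma\subseteq X$ such that every edge lies in at most two triangles outside $\Gamma$.*

*(d) The vertices of $X$ split into two sets, each inducing a collapsible complex.*

*(e) $X=X'\cup w*\Lambda$, where $w$ is a new vertex, $X'$ is peelable, $\Lambda\subseteq X'$, and $H_1(\Lambda)\to H_1(X')$ is zero.*

*Proof.* (a) Let $I$ and $J$ be the edges and triangles in a peeling list. The $I\times J$ submatrix of $\partial_2$ is invertible. So $\partial_1\partial_2=0$ shows that the columns $I$ of $\partial_1$ are sums of the other columns. Likewise, $\partial_2\partial_3=0$ shows that the rows $J$ of $\partial_3$ are sums of the other rows.

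Delete those columns and rows. The ranks do not change, and both remaining matrices are peelable by Lemma 2(a). The three lists form a matching. It is acyclic because the lists are triangular and a closed path stays in two consecutive dimensions. It matches $\operatorname{rank}\partial_q+\operatorname{rank}\partial_{q+1}$ of the $q$-simplices, leaving $\beta_q$ critical.

(b) The rank of $\partial_2(X)$ is the sum of the ranks of $\partial_2(X,\Gamma)$, of $\partial_2(\Gamma)$, and of the connecting map. List the relative pairs first and then the pairs of $\Gamma$.

For the rest, use (b) and Lemma 2(a). In (c), each row of the relative matrix has at most two ones. In (d), let $\Gamma$ be the union of the two induced complexes. A triangle meeting both vertex sets has exactly two edges meeting both. In (e), take $\Gamma=X'$. The relative matrix is the vertex–edge matrix of $\Lambda$. ∎

Call a complex **good** if all its induced subcomplexes are peelable.

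**Corollary 4.** *Let $W$ be a locally finite 4-thin complex whose vertex links are good. Every finite induced subcomplex of $W$ is $\mathbb F_2$-universal. If $W$ is a combinatorial 4-manifold, the resulting gradients are relative-perfect over every field.*

*Proof.* Lower links at vertices are 3-thin and peelable. All other lower links are 2-thin, and so are peelable by Lemma 3(c). Apply Lemmas 3(a) and 1.

In the manifold case each lower link embeds in $S^3$. By Alexander duality its integral homology is torsion-free, so its Betti numbers do not depend on the field. ∎

## 3. Prisms

Let $K,K'$ be locally ordered. The *staircase product* $K\times K'$ has as simplices the chains of the product orders on $\alpha\times\beta$, for $\alpha\in K$ and $\beta\in K'$. It is locally ordered and triangulates $|K|\times|K'|$. The product is associative and commutative. We regard $\mathbb Z$ and its intervals as increasing paths. Then $\mathbb Z^d$ is the Freudenthal triangulation.

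To *identify* vertices of a complex means to pass to its image under the corresponding vertex map.

For a locally ordered 2-thin complex $\Sigma$, put
$$S(\Sigma)=p_0*(\Sigma\times0)\ \cup\ \Sigma\times[0,1]\ \cup\ p_1*(\Sigma\times1).$$
For a set $G$ of vertices of $\Sigma$, obtain $S(\Sigma,G)$ by identifying $(g,0)$ with $(g,1)$ for each $g\in G$. We call these complexes **capped prisms**, with *poles* $p_0,p_1$.

**Lemma 5.**

*(a) Let $L$ be locally ordered and 3-thin. The link of $(v,t)$ in $L\times\mathbb Z$ is $S(\operatorname{lk}_Lv)$, with poles $(v,t-1)$ and $(v,t+1)$. Here each simplex of $\operatorname{lk}_Lv$ is reordered: first come the vertices above $v$, then those below $v$, each group in its old order.*

*(b) If $G$ is upward closed, identifying all of $G\times0$ with $p_0$ turns $S(\Sigma)$ into a copy of $S(\Sigma,G)$. The same holds if $G$ is downward closed and all of $G\times1$ is identified with $p_1$.*

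*Proof.* (a) A neighbour $x<v$ occurs in the link at times $t-1,t$. A neighbour $x>v$ occurs at times $t,t+1$. Call the earlier copy $(x,0)$ and the later copy $(x,1)$. The chains through $(v,t)$ that avoid the poles give the sets $(\alpha\times0)\cup(\beta\times1)$ with $\alpha\cup\beta\in\operatorname{lk}_Lv$ and $\alpha\le\beta$ in the new order. The chains containing a pole give the two cones.

(b) Let $G$ be upward closed, and consider a simplex $(\alpha\times0)\cup(\beta\times1)$. Those with $\alpha\cap G=\emptyset$ are unaffected, and they give all simplices of $S(\Sigma,G)$ without a pole. If $\alpha$ meets $G$, then $\beta\subseteq G$. The simplex then becomes the join of $p_0$ with a simplex of the bottom copy of $\Sigma$ in $S(\Sigma,G)$. Every such join arises in this way or from the old cone. The cone at $p_1$ is unchanged. The other case is symmetric. ∎

Call a surjective simplicial map $\pi:X\to Y$ a *prism map* if:

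- the preimage of each vertex is a vertex or an edge;
- for each edge $e$ of $Y$, the simplices mapping onto $e$ generate an edge, a triangle, or a staircase square $e\times[0,1]$.

The restriction of a prism map to an induced subcomplex is a prism map onto its image.

**Lemma 6.** *If $\pi:X\to Y$ is a prism map and $Y$ is peelable, then $X$ is peelable.*

*Proof.* Let $\Gamma$ consist of all vertices of $X$ and all edges collapsed by $\pi$. It is a forest.

In $\partial_2(X,\Gamma)$, a triangle mapping onto an edge $e$ has exactly two ones. These triangles connect the lifts of $e$ in a path. Any other triangle contains at most one lift of $e$. So R3 merges all lifts of each edge into one row. The result is $\partial_2(Y)$ with some columns repeated. Apply R1 and Lemma 3(b). ∎

A *stacked 3-sphere* is obtained from $\partial\Delta^4$ by repeated stellar subdivision of tetrahedra.

**Proposition 7.** *Capped prisms and stacked 3-spheres are good.*

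*Proof.* Let $X$ be an induced subcomplex of $S(\Sigma,G)$.

Suppose $X$ contains both poles. Put $p_0$ and the vertices from $\Sigma\times0$ in one class, and all remaining vertices in the other. The classes induce cones with apexes $p_0$ and $p_1$. Apply Lemma 3(d).

Otherwise, by symmetry, assume $p_1\notin X$. Forgetting the second coordinate is a prism map from $X$ onto some $Y\subseteq p_0*\Sigma$. Let $\Gamma$ be the star of $p_0$ in $Y$, which is empty if $p_0\notin Y$. All triangles outside $\Gamma$ lie in $\Sigma$. Apply Lemmas 3(c) and 6.

Subdividing a tetrahedron removes no triangle. So the 2-skeleton of an induced subcomplex of a stacked sphere is built by repeatedly coning off a complete graph whose triangles are already present. Apply Lemma 3(e). ∎

**Proof of Theorem B.** A 3-simplex of $L\times\mathbb Z$ projects onto a tetrahedron or a triangle of $L$. In the first case it lies in two 4-simplices. In the second it lies in one 4-simplex for each tetrahedron containing that triangle. So $L\times\mathbb Z$ is 4-thin. Apply Lemma 5(a), Proposition 7 and Corollary 4. ∎

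We will also use the following observation.

**Piles.** A prism over $\partial\Delta^3$, possibly with some vertical edges contracted, is built in at most four steps. Each step cones the star of one vertex of the current top copy of $\partial\Delta^3$ to a new vertex. If the top is closed by a tetrahedron, such a step is a stellar subdivision of that tetrahedron. Replacing the tetrahedron by a cone is one as well. Hence a pile of such prisms, closed by a cone at one end and by a cone or a tetrahedron at the other, is a stacked sphere.

## 4. Bistellar moves

Let $L$ be a closed combinatorial 3-manifold. Let $\Delta=\sigma\sqcup\tau$ be a set of five vertices such that the star of $\sigma$ in $L$ is $\sigma*\partial\tau$ and $\tau\notin L$. The *bistellar move* replaces this star by $\partial\sigma*\tau$, giving $L'$.

Fix any local order on $L\cup\Delta$, and put
$$W=L\times(-\infty,0]\ \cup\ \Delta\times0\ \cup\ L'\times[0,\infty)\ \subseteq\ (L\cup\Delta)\times\mathbb Z .$$
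This is a combinatorial 4-manifold: a 4-simplex is attached along a boundary 3-ball, and then a collar is added.

**Proposition 8.** *Every vertex link of $W$ is good.*

*Proof.* Outside $\Delta\times0$ the links are capped prisms. Let $v\in\Delta$, and let $S$ be the link of $(v,0)$. If $\sigma=\{v\}$ or $\tau=\{v\}$, then $S$ is a pile and hence good. Otherwise put
$$s=\sigma\setminus v,\qquad s'=\tau\setminus v,\qquad T=s\cup s',\qquad \Sigma=\operatorname{lk}_Lv,\qquad \Sigma'=\operatorname{lk}_{L'}v .$$
The boundary of the tetrahedron $T$ is the union of the discs $D=s*\partial s'$ and $D'=\partial s*s'$. The sphere $\Sigma'$ is $\Sigma$ with $D$ replaced by $D'$.

Write $x^-,x,x^+$ for $(x,-1),(x,0),(x,1)$. The vertices of $S$ are:

- the poles $v^-$ and $v^+$;
- the vertices $x$ of $\Sigma\cup T$;
- the vertices $x^-$ with $x\in\Sigma$ and $x<v$;
- the vertices $x^+$ with $x\in\Sigma'$ and $x>v$.

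Reversing time and all orders exchanges primed with unprimed objects, and $+$ with $-$. Let $X=S[P]$.

**Case 1: $X$ misses a pole, say $v^+$.**

Map $x^\pm$ to $x$ and fix $v^-$. This is a prism map from $S-v^+$ onto $(v^-*\Sigma)\cup T$. Indeed, each edge at $v^-$ has one lift. The lifts of an edge $xy$ with $x<y$ form a consecutive part of the relevant list below, and consecutive lifts span a triangle:
$$
\begin{array}{ll}
x^-y^-,\ x^-y,\ xy & (y<v),\\
x^-y,\ xy,\ xy^+ & (x<v<y),\\
xy,\ xy^+,\ x^+y^+ & (v<x).
\end{array}
$$
By Lemma 6 it suffices to show that the image $Y$ of $X$ is peelable. We work with its 2-skeleton.

Let $A$ be the link of $v^-$ in $Y$, and $\Gamma_0$ its star. Both are empty if $v^-\notin P$. The link of $v^-$ in $S$ maps isomorphically to $\Sigma$, so $A$ is an induced subcomplex of $\Sigma$.

*(i) Some triangle of $D'$ is missing from $Y$.* Each present triangle of $D'$ shares an edge with a missing one. That edge contains $s'$, so it lies in no other triangle of $Y$. Remove these triangles by the transpose of R2. All remaining triangles outside $\Gamma_0$ lie in $\Sigma$, and Lemma 3(c) applies.

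*(ii) $\partial T\subseteq Y$.* Delete one triangle of $D'$ by R1 and use (i).

*(iii) $D'\subseteq Y$, but some triangle of $D$ is missing.* Consider an edge shared by a present and a missing triangle of $D$. If it is not in $A$, it lies in only one triangle of $Y$, and we remove the pair by the transpose of R2. Repeat this as long as possible.

Let $R$ be the union of the remaining triangles of $D$. There are at most two of them. If $R\neq\emptyset$, the edges it shares with missing triangles of $D$ form a path $\gamma\subseteq A$. Either all vertices of $R$ lie on $\gamma$, or $R=b*\gamma$ for one further vertex $b$.

If all vertices of $R$ lie in $A$, then $R\subseteq A$, because $A$ is induced. Otherwise $R=b*\gamma$ meets $\Gamma_0$ exactly in $\gamma$. In every case $\Gamma_0\cup R$ is collapsible or empty, and all triangles outside it lie in $\Sigma'$. Lemma 3(c) applies.

**Case 2: $X$ contains both poles.**

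Partition the vertices of $S$ into
$$V_0=\{v^-\}\cup\{x^-:x<v\}\cup\{x:x>v\},\qquad V_1=\{v^+\}\cup\{x:x<v\}\cup\{x^+:x>v\}.$$
A simplex of $S[V_1]$ can be joined to $v^+$ exactly when its projection, together with $v$, lies in $L'$. This fails exactly for the simplices containing $s$, and these are faces of $T$. The symmetric statement holds for $V_0$, $v^-$ and $s'$.

Call $s$ *active* if $s\subseteq P\cap V_1$, and $s'$ *active* if $s'\subseteq P\cap V_0$. If neither is active, Lemma 3(d) applies.

We use the following observation twice.

> $(*)$ Let $e$ be an edge and $zz'$ an edge of its link. The columns $e\cup z$ and $e\cup z'$ differ by the sum of two columns not containing $e$. So, by R1, we may keep only one triangle containing $e$ for each component of the link of $e$.

*Step 1: reduction to one active simplex.* Suppose both are active. Then $T\in X$ and $s<v<s'$. By symmetry assume $\dim s'\ge\dim s$. We claim that it suffices to treat $X$ with all simplices containing $s'$ removed.

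If $s'$ is a triangle, its column is the sum of the other faces of $T$, and R1 applies. If $s'$ is an edge, its link in $S$ is the 3-cycle on the two vertices of $s$ and $(\max s')^+$. Its link in $X$ is therefore connected and nonempty. By $(*)$ we keep one triangle containing $s'$, and then remove that triangle and $s'$ by the transpose of R2. This proves the claim. Rename the smaller complex $X$.

*Step 2.* By Step 1 and symmetry, we may now assume that $X[V_0]$ is a cone and $s$ is active. Let $X^\circ$ be $X$ with all simplices containing $s$ removed. Both $X^\circ[V_0]$ and $X^\circ[V_1]$ are cones, so $X^\circ$ is peelable.

Suppose $s$ is a proper face of $T\cap P\cap V_1$. This is the unique maximal simplex of $X[V_1]$ containing $s$. So $X[V_1]$ collapses to the cone $X^\circ[V_1]$, and Lemma 3(d) applies.

Otherwise $\Lambda=\operatorname{lk}_Xs$ lies in the cone $X[V_0]$. If $s$ is a vertex, Lemma 3(e) applies. If $s$ is a triangle, its boundary bounds in the cone $X^\circ[V_1]$, and R1 applies.

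It remains to treat an edge $s=ac$. Its link in $S$ is the link in $W$ of the triangle $s\cup v$, so it is a cycle. That triangle is not in $L'$. Hence the vertices of the cycle are among $y,y^-$ for the two vertices $y\in s'$, and $(\min s)^-$. The cycle has at most five vertices, so an induced subgraph has at most two components. If Step 1 was used, the cycle has three vertices and one edge was removed. In either case $\Lambda$ has at most two components.

Let $\Gamma=X^\circ[V_0]\sqcup X^\circ[V_1]$ and consider $\partial_2(X,\Gamma)$. Every column not containing $s$ has exactly two ones. By $(*)$ we may assume that row $s$ has at most two ones.

If row $s$ has fewer than two ones, remove it by the transpose of R1 or R2 and apply Lemma 2(a). Otherwise its columns are $acz$ and $acz'$, and they share no other row. The transpose of R3 merges them into a single column with four ones, in the rows $az,cz,az',cz'$. Lemma 2(b) applies. Finally, Lemma 3(b) shows that $X$ is peelable. ∎

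## 5. Changing the triangulation of a 3-manifold

Let $L,L'$ be locally ordered closed combinatorial 3-manifolds. A **good cobordism** from $L$ to $L'$ is a combinatorial 4-manifold with good vertex links that consists of a finite part and two ends, $L\times(-\infty,a]$ and $L'\times[b,\infty)$. Good cobordisms can be composed by overlapping long pieces of matching ends. This creates no new links.

We use the following result.

> **Theorem** (Adiprasito–Pak [AP, Theorem 1.1]). Any two geometric triangulations of the same compact polyhedron in Euclidean space have a common iterated stellar subdivision.

**Proposition 9.** *Let $L,L'$ be locally ordered PL triangulations of a closed 3-manifold $N$, both of mesh less than $\delta$ in some metric. There is a good cobordism from $L$ to $L'$ with a PL homeomorphism to $N\times\mathbb R$ that agrees with the given triangulations on the ends. Every simplex projects to a set of diameter less than $2\delta$ in $N$.*

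*Proof. One stellar subdivision.* Suppose first that $L'$ is the stellar subdivision of $L$ at a simplex $\rho$. Suppose also that the new vertex $w$ is below all its neighbours, and that surviving edges keep their orientations.

We use the standard factorization into bistellar moves (cf. [Li]). List the tetrahedra $T_1,\dots,T_k$ containing $\rho$, cyclically if $\rho$ is an edge. Attach the 4-simplices $w*T_1,\dots,w*T_k$ in turn. The first attachment is a 1–4 move. The others are 2–3 moves, except that the last is a 3–2 move when $\rho$ is an edge. Each move carries a local order with $w$ least.

Proposition 8 gives a good cobordism from $L$ to $L'$. That proposition allows any local order. So the inverse moves, with the same orders, also give a good cobordism from $L'$ to $L$.

Either cobordism is a product outside the ball $|\operatorname{st}\rho|$. After truncating the ends, the rest is a 4-ball, because it is built by successively gluing 4-balls along 3-balls. Its boundary is identified with $\partial(|\operatorname{st}\rho|\times I)$, and this identification extends by coning. This gives the required homeomorphism, since $|\operatorname{st}\rho|$ has diameter less than $2\delta$.

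*Changing the order.* Subdivide all the original edges of $L$ in a fixed sequence, always making the new vertex least. In the result no two original vertices are adjacent. Its local order is therefore independent of the initial order. Going to this complex and back connects any two local orders on $L$.

*The general case.* Choose a common subdivision $L_1$ of $L$ and $L'$. Apply the Adiprasito–Pak theorem to $L,L_1$ and to $L_1,L'$. This connects $L$ to $L'$ by stellar subdivisions and their inverses, through triangulations that refine $L$ or $L'$. All of these have mesh less than $\delta$. Compose the corresponding cobordisms, changing the order between steps as needed. ∎

## 6. Handles and the proof of Theorem A

Attach a 4-dimensional handle $H$ to $N\times(-\infty,0]$, and let $N'$ be the new boundary. The *trace* of the attachment is
$$N\times(-\infty,0]\ \cup\ H\ \cup\ N'\times[0,\infty).$$
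Let $E\subseteq N$ be the exterior of a slightly enlarged attaching region.

**Proposition 10.** *There is a locally ordered triangulation of $\partial E$ with the following property. For every locally ordered extension to $E$, the trace is triangulated by a good cobordism that equals $E\times\mathbb Z$ over $E$.*

*Proof.* Reversing time and all orders exchanges handles of indices $k$ and $4-k$. So it suffices to treat $k=0,1,2$. Vertices not discussed below have the links of an ordinary prism.

**Index 0.** Add to $E\times\mathbb Z$ a component $\partial\Delta^4\times[0,\infty)$, coned off at time 0. The apex has link $\partial\Delta^4$. The links at time 0 are piles.

**Index 2.** Let $C,C'$ be directed 4-cycles. Let $B=o*C$ with $o$ greatest, and $B'=o'*C'$ with $o'$ least. Triangulate $H$ as $B\times B'$, attached along $B\times C'$ by the given attaching map. Triangulate the collar between the attaching region and $E$ as $C\times C'\times J$, where $J$ is an edge. The trace is triangulated by the union of $E\times\mathbb Z$ and
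$$U=(C\times C'\times J\times\mathbb Z)\ \cup\ (B\times C'\times(-\infty,0])\ \cup\ (B\times B')\ \cup\ (C\times B'\times[0,\infty)).$$
We must check the vertices $(x,y)$ of $B\times B'$.

The disc $B'$ is obtained from $C'\times J'$, with $J'=[0,1]$, by identifying $C'\times0$ to one vertex. Put
$$Q=(C\times J\times\mathbb Z)\ \cup\ (B\times(-\infty,0])\ \cup\ (B\times J')\ \cup\ (C\times J'\times[0,\infty)),$$
with the corresponding gluings. Each gluing surface belongs to exactly two pieces, so $Q$ is 3-thin.

The complex $U$ is obtained from $C'\times Q$ by identifying each circle $C'\times z$ to a vertex, for the vertices $z$ lying over $0\in J'$. The directed cycle $C'$ is locally isomorphic to $\mathbb Z$. By Lemma 5(a), each vertex $(x,y)$ with $y\ne o'$ therefore has link $S(\Sigma,G)$. Here $\Sigma$ is a vertex link of $Q$, and $G$ is its set of vertices over $0\in J'$.

Exchanging the roles of $C$ and $C'$ handles the vertices with $x\neq o$. The remaining vertex $(o,o')$ has link $C*C'$. This is the suspension of an octahedral 2-sphere, which is a capped prism with all vertical edges contracted.

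**Index 1.** Let $F=\partial\Delta^3$, with its vertices linearly ordered. Let $J$ be the path on $r=-2,\dots,2$, ordered so that it increases towards $r=0$ from both sides. Triangulate $N'$ as
$$L'=E\cup(F\times J).$$
Obtain a triangulation $L$ of $N$ by cutting along $F\times0$ and identifying the two copies of $F\times0$ to vertices $x_-$ and $x_+$.

Form $W$ from $L\times(-\infty,0]$ and $L'\times[0,\infty)$ as follows. Identify their common vertices at time 0. Also identify $(x_-,0)$, $(x_+,0)$ and the time-0 copy of $F\times0$ to a single vertex $c$.

Write $(a,r,t)$ for vertices of $F\times J\times\mathbb Z$. Only three kinds of links are affected.

- *The vertex $(a,0,1)$.* Use Lemma 5(a) in the time direction. The vertices $(a',0,0)$ with $a'<a$ are identified with the lower pole. The corresponding vertices of the base link form an upward closed set in its new order. Lemma 5(b) gives a capped prism.

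- *The vertex $(a,\pm1,0)$.* Regard its half of $F\times J\times\mathbb Z$ as a prism over $F\times\mathbb Z$ in the direction of $J$. The only identifications in its link merge the vertices $(a',0,0)$, $a'>a$, with the upper pole $(a,0,0)$. The corresponding vertices of the base link form a downward closed set. Lemma 5(b) again gives a capped prism.

- *The vertex $c$.* Its link consists of four staircase prisms joining the copies of $F$ at
$$(r,t)=(-1,-1),\ (-1,0),\ (0,1),\ (1,0),\ (1,-1).$$
The two ends are coned off by $(x_-,-1)$ and $(x_+,-1)$. This is a pile.

So all links are good.

To identify $W$ with the trace, consider the part with $|r|\le1$ and $|t|\le1$. It is the star of $c$, a 4-ball, together with the two products of $F$ with the triangles $\{(\pm1,0),(\pm1,1),(0,1)\}$. Each product is attached to the boundary along $F\times(\text{one edge})$. This is a collar attachment, so the part is a 4-ball.

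The corresponding part of the trace is also a 4-ball, namely $H$ with collars added. Outside these balls, $W$ and the trace are the same products. Extend that identification over the balls by coning. ∎

**Proof of Theorem A.** Fix $\delta>0$. Choose a handle decomposition
$$\emptyset=M_0\subset M_1\subset\dots\subset M_k=M$$
whose handles have diameter less than $\delta$. One is obtained from the second derived subdivision of a fine triangulation [RS, Chapter 6]. Take the stars of the barycentres of the simplices, in order of decreasing dimension. A star belonging to a boundary simplex is attached along a 3-ball, and can be split into a 0-handle and a 1-handle.

For each handle apply Proposition 10, extending the triangulation of $\partial E$ as follows. Remove a thin collar of $\partial E$. Triangulate the rest of $E$ finely, so that its boundary subdivides the parallel copy of $\partial E$. Fill the collar cells $\alpha\times I$ by coning from interior points, in order of increasing dimension. Order the new vertices linearly, above those of $\partial E$.

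In the resulting triangulations of $\partial M_{i-1}$ and $\partial M_i$, every simplex is either small or lies close to the handle. So we may arrange that both have mesh less than $2\delta$.

Join consecutive traces by Proposition 9. If $\partial M\neq\emptyset$, cut off the last end at an integer time. The resulting finite complex $K$ is an induced subcomplex of a combinatorial 4-manifold with good vertex links. By Corollary 4, every generic $f$ on $K$ has a gradient that is relative-perfect over all fields.

Proposition 9 respects the given identifications with $\partial M_i$. Hence $|K|$ is $M$ with a collar $\partial M_i\times I$ inserted after each handle. The map $|K|\to M$ that collapses these collars sends each simplex to a set of diameter less than $4\delta$.

This map is a uniform limit of PL homeomorphisms, since each inserted collar can be absorbed into an arbitrarily thin collar of $\partial M_i$ in $M_i$. A close enough approximation triangulates $M$ with mesh less than $5\delta$. Take $\delta=\varepsilon/5$. ∎

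## 7. Proof of Theorem C

A core $Z$ with $H_2(Z;\mathbb F)=0$ is not $\mathbb F$-perfect. Indeed, a perfect gradient would pair every triangle with an edge. Each such edge lies in a second triangle, and following these incidences produces a closed gradient path.

**Part 1, necessity.** Suppose a vertex link of some subdivision contains such a core $Z$. After a barycentric subdivision, the link of that vertex contains the subdivided $Z$ as an induced subcomplex. By Lemma 1, that subdivision is not universal.

The dunce hat embeds in a 3-ball [BL], so its cone embeds in a 4-simplex. If $\dim K\ge4$, some subdivision of $K$ contains this cone as a subcomplex, with the apex as a vertex. The link of the apex then contains a triangulated dunce hat, which is an acyclic core.

**Part 1, sufficiency.** We first show that the condition passes to subdivisions. A core in a subdivision of a 2-complex contains all or none of the small triangles in each original triangle. So it subdivides a core of the original complex. Hence the condition on a link is invariant under PL homeomorphism.

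The links of old vertices keep their PL type. A new vertex interior to a simplex $\rho$ has link PL homeomorphic to $\partial\rho*\operatorname{lk}\rho$, which is the suspension of a complex of dimension at most 1. A core in such a suspension is the suspension of a nonempty graph without leaves, so it has $H_2\ne0$.

It therefore suffices to prove that $K$ itself is universal. Let $\Lambda$ be a lower link. It has dimension at most 2 and lies in a vertex link. Choose triangles whose boundaries form a basis of the image of $\partial_2(\Lambda)$ over $\mathbb F$. No subset of them forms a core, because such a core would have $H_2=0$. So they can be paired successively with free edges.

The rank argument of Lemma 3(a) works over any field. It shows that the unpaired edges contain a spanning forest of $\Lambda$. Pair the non-root vertices with the edges of this forest. The result is a perfect gradient, and Lemma 1 applies.

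**Part 2.** Put $e_{d+1}=-(e_1+\dots+e_d)$. The neighbours of $0$ in $\mathbb Z^d$ are the vectors $\sum_{i\in I}e_i$, for the nonempty proper subsets $I$ of $\{1,\dots,d+1\}$. The simplices of the link are the chains of such subsets. So the link is the barycentric subdivision of $\partial\Delta^d$. It contains the barycentric subdivision of every subcomplex of $\partial\Delta^d$ as an induced subcomplex.

For $d\ge5$, take the six-vertex $\mathbb{RP}^2$. It is a core with $H_2=0$ when $\operatorname{char}\mathbb F\ne2$. For $d\ge7$, take the eight-vertex dunce hat [BL]. Lemma 1 finishes the proof. ∎

## 8. Consequences and open cases

Let $\xi_p^q$ be the $p$-th Betti table of $q$-th persistent homology. Guidolin and Landi [GL] proved
$$\dim H_q\Big(K^u,\bigcup_iK^{u-e_i}\Big)\le\sum_{p=0}^n\xi_p^{q-p}(u).$$
On the four-dimensional complexes of Theorems A and B, every generic $f$ therefore has a gradient whose actual critical cell counts satisfy $m_q(u)\le\sum_p\xi_p^{q-p}(u)$.

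Two questions remain open here. The first is whether Theorem A holds for manifolds of dimension at least 5. The second is whether the Freudenthal grids of dimensions 5 and 6 are $\mathbb F_2$-universal.
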